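\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\Hull}{\mathfrak{H}}
\newcommand{\Cone}{\mathfrak{C}}
\newcommand{\dH}{d_{\mathrm{Haus}}}

\title{Boundary convex cocompactness and stability via rays from a basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordes and Durham proved that an infinite subgroup of a finitely generated group is stable exactly when its limit set in the Morse boundary is nonempty and compact and it acts cocompactly on the weak hull of that set. Their proof develops the geometry of ideal Morse triangles in order to show that the weak hull is stable.

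We give a shorter, self-contained proof, valid for actions on arbitrary proper geodesic spaces. It replaces the weak hull by the union of the rays from one basepoint to the limit set, and it needs no theory of Morse triangles, finite or ideal.
\end{abstract}

\maketitle

\section{Introduction}

Convex cocompactness can be detected either from the orbits of a group or from its limit set. For a nonelementary Kleinian group, quasiconvexity of the orbits in $\mathbb H^3$ amounts to cocompactness on the convex hull of the limit set. Swenson \cite{Swe01} obtained the analogous statement in Gromov hyperbolic spaces, and the version for mapping class groups comes from work of Farb--Mosher \cite{FM02}, Kent--Leininger \cite{KL08} and Hamenst\"adt \cite{Ham05}.

In an arbitrary finitely generated group, the condition on orbits is the stability of Durham--Taylor \cite{DT15}, and limit sets live in the Morse boundary of Cordes \cite{Cor17}. The purpose of this article is to give a simpler proof of the theorem which connects the two:

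\begin{theorem}[Cordes--Durham \cite{CD19}]\label{thm:main}
An infinite subgroup of a finitely generated group is stable if and only if it is boundary convex cocompact.
\end{theorem}

We first recall the definitions and the general form of the theorem, and then describe the argument.

\subsection*{Morse geodesics and stability}

A \emph{Morse gauge} is any function $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$. We write $\Nb_D(A)$ for the closed $D$-neighborhood of a set $A$. Quasigeodesics need not be continuous.

\begin{definition}[Morse geodesic]
A geodesic $\gamma$ is \emph{$N$-Morse} if, for all $K$ and $C$, the set $\Nb_{N(K,C)}(\gamma)$ contains every $(K,C)$-quasigeodesic whose endpoints lie on $\gamma$.
\end{definition}

Let a group $G$ act by isometries on a proper geodesic space $X$, and let $e\in X$.

\begin{definition}[Stability]
The orbit map $g\mapsto ge$ is a \emph{stable embedding} if $G$ is finitely generated, the map is a quasiisometric embedding, and there is one gauge $N$ such that any two points of $Ge$ are joined by an $N$-Morse geodesic.
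\end{definition}

\subsection*{The boundary condition}

The \emph{limit set} $\Lambda_e(G)$ consists of the points of the Morse boundary $\partial_MX_e$ to which sequences in $Ge$ converge. The \emph{weak hull} $\Hull_e(G)$ is the union of the biinfinite geodesics with both ends in $\Lambda_e(G)$. Details are in Section \ref{sec:limit}.

\begin{definition}[Boundary convex cocompactness]\label{def:bcc}
The action is \emph{boundary convex cocompact} at $e$ if:
\begin{enumerate}
\item it is proper;
\item $\Lambda_e(G)$ is compact and nonempty;
\item $\Hull_e(G)$ is the union of the $G$-translates of a nonempty compact set.
\end{enumerate}
\end{definition}

For a subgroup of a finitely generated group, both notions refer to its action on a Cayley graph of the ambient group. Theorem \ref{thm:main} is therefore a special case of the following:

\begin{theorem}[Cordes--Durham \cite{CD19}]\label{thm:general}
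For an isometric action of an infinite group $G$ on a proper geodesic space $X$, the following are equivalent:
\begin{enumerate}
\item the action is boundary convex cocompact at some (every) $e\in X$;
\item the orbit map $g\mapsto ge$ is a stable embedding for some (every) $e\in X$.
\end{enumerate}
When they hold, $G$ is hyperbolic, and each orbit map extends continuously to a $G$-equivariant homeomorphism from the Gromov boundary $\partial G$ onto $\Lambda_e(G)\subset\partial_MX_e$.
\end{theorem}

\begin{remark}[Degenerate cases]\label{rem:degenerate}
We have made explicit two conventions which are used in the proofs of \cite[Theorems 4.3 and 4.4]{CD19}, and without which Theorem \ref{thm:general} is false. First, $G$ is infinite: a finite group has stable orbits and empty limit set. Second, the hull is nonempty: the group generated by $z\mapsto z+1$ acts properly on $\mathbb H^2$ with one limit point and empty hull, and its orbits are distorted. For subgroups the second convention is unnecessary. We check this in Subsection \ref{subsec:onepoint}, which is not used elsewhere.
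\end{remark}

\subsection*{The argument and earlier work}

Let the \emph{cone} be the union of the geodesic rays from $e$ to $\Lambda_e(G)$. If the limit set is compact, these rays share a Morse gauge. If it also has at least two points, the cone is at finite Hausdorff distance from the weak hull (Proposition \ref{prop:cone}). This one comparison serves both directions of the theorem. In the first, cocompactness puts each $ge$ near a ray of the cone. Then $[e,ge]$ runs along that ray, so it is uniformly Morse and stays near the orbit, and by equivariance no other geodesics need to be examined. In the second, the cone follows the image of the Cayley graph, and hence so does the hull.

The original proof shows instead that any two points of the hull are joined by a uniformly Morse geodesic. To do so it introduces limit geodesics and limit triangles, proves that the former are Morse and the latter slim, and compares an arbitrary line with a limit geodesic having the same ends. It also draws on the Morse triangle lemmas of \cite{Cor17}, the hyperbolic strata of Cordes--Hume \cite{CH17}, and the theory of Morse-preserving maps. We need none of these steps. Beyond the definitions, we use only the Arzel\`a--Ascoli theorem and the fact that quasigeodesics in $\R$ stay near intervals.

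Later work builds on the original argument. Garcia \cite{Gar25} adds characterizations by conical and horospherical limit points, and takes the equivalence in Theorem \ref{thm:general} from \cite{CD19}; the stability of the hull is likewise quoted in \cite{PSS26}. The closest precedent we know for our use of the cone is a lemma of Zbinden, in the form given by Karrer--Miraftab--Zbinden \cite[\S2.3]{KMZ24}. It produces a ray from $e$ which passes near $ge$ by aiming at an end of a translated Morse line. There the gauge of $[e,ge]$ is a hypothesis, whereas for us it is the conclusion.

In hyperbolic spaces the comparison of cone and hull is folklore, and in general it could also be deduced from slimness of ideal Morse triangles. Our point is that it has a direct proof and can replace that theory. The supporting lemmas are variants of known ones. We credit them where they appear and prove them in full.

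\section{Background}

Throughout, $X$ is a proper geodesic space with basepoint $e$, and $|x|=d(e,x)$. Geodesics have unit speed, and \emph{rays} and \emph{lines} are always geodesic. Limits of paths are uniform on compact sets. Subsequential limits are supplied by the Arzel\`a--Ascoli theorem.

\subsection{Rays and boundaries}

Two rays are \emph{asymptotic} if their Hausdorff distance is finite, and $[\alpha]$ denotes the asymptotic class of $\alpha$. If the ray $\alpha$ starts at $o$, then every $x\in X$ satisfies
\begin{equation}\label{eq:radial}
d\bigl(x,\alpha(d(o,x))\bigr)\le 2\,d(x,\alpha),
\end{equation}
because a point $\alpha(s)$ nearest to $x$ has $|s-d(o,x)|\le d(x,\alpha)$. In particular, a ray contained in a bounded neighborhood of $\alpha$ is asymptotic to $\alpha$, since $d(o,\cdot)$ takes all large values on it.

The \emph{Morse boundary} $\partial_MX_e$ is the set of classes of Morse rays from $e$. The \emph{stratum} $\partial^N_MX_e$ consists of the classes of $N$-Morse rays from $e$, with the quotient of the compact-open topology. A subset of $\partial_MX_e$ is closed when it meets every stratum in a closed set. For $S\subset\partial_MX_e$, put
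\[
\Ray(S)=\{\text{rays }\alpha\text{ from }e\text{ with }[\alpha]\in S\}.
\]
We use two immediate properties of the topology: the map $\alpha\mapsto[\alpha]$ is continuous on the $N$-Morse rays from $e$, and $S$ is closed whenever $\Ray(S)$ is closed in the space of all rays from $e$.

Similarly, the Gromov boundary of a hyperbolic group is the space of rays from $1$ in a Cayley graph modulo asymptoticity, with the quotient topology; see \cite[III.H.3]{BH99}.

\subsection{Two elementary facts}

The first fact says that a neighborhood of a Morse geodesic behaves like the real line (compare \cite[Lemma 2.1]{Cor17}):

\begin{lemma}[Tracking]\label{lem:track}
For each gauge $N$ and each $D\ge0$ there is a gauge $N^{+D}$ with the following property. Let $\alpha$ be an $N$-Morse geodesic, let $x,y\in\Nb_D(\alpha)$, and let $q,q'$ be $(K,C)$-quasigeodesics from $x$ to $y$. Then every point of $q$ is within $N^{+D}(K,C)$ of both $\alpha$ and $q'$.
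\end{lemma}

\begin{proof}
Moving the two endpoints of $q$ or $q'$ to nearest points of $\alpha$ gives a $(K,C+2D)$-quasigeodesic. So $q,q'\subset\Nb_E(\alpha)$ with $E=N(K,C+2D)+D$. Let $\pi\colon\Nb_E(\alpha)\to\R$ send each point to the parameter of a nearest point of $\alpha$. This map changes distances by at most $2E$, so $\pi q$ and $\pi q'$ are $(K,C+2E)$-quasigeodesics in $\R$. Each is within Hausdorff distance $c=c(K,C+2E)$ of the interval between $\pi(x)$ and $\pi(y)$, by the Morse lemma \cite[III.H.1.7]{BH99} for $\R$. Hence $\dH(q,q')\le 2c+2E$.
\end{proof}

\begin{corollary}\label{cor:track}
Let $\gamma$ be a geodesic.
\begin{enumerate}
\item If any two points of $\gamma$ are within $D$ of a common $N$-Morse geodesic, then $\gamma$ is $N^{+D}$-Morse. In particular, a limit of $N$-Morse geodesics is $N^{+1}$-Morse.
\item If $\gamma$ is a segment with endpoints within $D$ of an $N$-Morse geodesic $\alpha$, then $\gamma\subset\Nb_E(\alpha)$ and $\gamma$ is $N^{+E}$-Morse, where $E=N^{+D}(1,0)$.
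\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $q'$ to be a subsegment of $\gamma$. For (2), take $q=q'=\gamma$ and then apply (1).
\end{proof}

The second fact is the usual nearest point construction, as in the proof of \cite[Lemma 2.2]{Cor17}. A \emph{$K$-path} is a $1$-Lipschitz map $q$ from a closed, possibly unbounded, interval such that $|s-t|\le K\,d(q(s),q(t))$ for all $s,t$. Geodesics are $1$-paths, and $K$-paths are $(K,0)$-quasigeodesics.

\begin{lemma}[Turning]\label{lem:turn}
Let $q$ be a $K$-path and let $z$ be a point of $q$ nearest to $p\in X$. Then $[p,z]$, followed by either of the two parts into which $z$ cuts $q$, is a $3K$-path.
\end{lemma}

\begin{proof}
Let $u\in[p,z]$ and $v\in q$. Since $z$ is also nearest to $u$, we have $d(u,z)\le d(u,v)$, and so $d(z,v)\le2d(u,v)$. The parameters of $u$ and $v$ thus differ by at most $d(u,z)+Kd(z,v)\le3Kd(u,v)$.
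\end{proof}

\section{The limit set, its hull and its cone}\label{sec:limit}

From now on $G$ acts on $X$ by isometries. In this section we define the three sets attached to the action and prove the one estimate on asymptotic rays that we need.

\subsection{The limit set}

Suppose that $|x_n|\to\infty$ and that there are geodesics $[e,x_n]$ with a common Morse gauge. Their subsequential limits are Morse rays by Corollary \ref{cor:track}(1). We say that $x_n$ \emph{converges} to $\lambda\in\partial_MX_e$ if all these rays represent $\lambda$. In \cite{CD19} convergence is phrased with Gromov products, and sequences are identified with points of $\partial_MX_e$ by passing to these same limiting rays \cite[Theorem 3.14]{CH17}.

\begin{definition}[Limit set]
The set $\Lambda_e(G)$ consists of the limits of convergent sequences in $Ge$. Equivalently, it is the set of classes $[\rho]$, where the ray $\rho$ is a limit of geodesics $[e,g_ne]$ with a common Morse gauge.
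\end{definition}

The group acts on asymptotic classes by $g[\rho]=[g\rho]$.

\begin{lemma}[Invariance]\label{lem:invariant}
As a set of asymptotic classes, $\Lambda_e(G)$ is independent of $e$ and $G$-invariant.
\end{lemma}

\begin{proof}
Let $\rho$ be a limit of $N$-Morse geodesics $[e,g_ne]$, and let $e'\in X$. By Corollary \ref{cor:track}(2), geodesics $[e',g_ne']$ have a common gauge and lie in $\Nb_E([e,g_ne])$ for a fixed $E$. They subconverge to a ray in $\Nb_E(\rho)$, so $[\rho]\in\Lambda_{e'}(G)$. This proves independence, and then $g\Lambda_e(G)=\Lambda_{ge}(G)=\Lambda_e(G)$.
\end{proof}

\subsection{Asymptotic rays}

The next lemma is a short form of the estimate behind \cite[Proposition 2.4]{Cor17} and \cite[Lemma 3.12]{CD19}. We obtain it by turning twice:

\begin{lemma}[Tails]\label{lem:tail}
Let $\sigma$ be a ray asymptotic to an $N$-Morse ray $\alpha$, and let $z$ be a point of $\sigma$ nearest to some $p\in\alpha$. Then the subray of $\sigma$ starting at $z$ lies in $\Nb_{N(9,0)}(\alpha)$.
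\end{lemma}

\begin{proof}
By Lemma \ref{lem:turn}, $[p,z]$ followed by this subray is a $3$-path $q\colon[0,\infty)\to X$. It lies in $\Nb_D(\alpha)$ for some $D$. Given $T$, choose $p'\in\alpha$ within $D$ of $q(T)$, and let $q(T')$ be a point of $q$ nearest to $p'$. Then $d(q(T),q(T'))\le2D$, so $T'\ge T-6D$. By Lemma \ref{lem:turn} again, $q([0,T'])\cup[q(T'),p']$ is a $9$-path with endpoints on $\alpha$, so it lies in $\Nb_{N(9,0)}(\alpha)$. Now let $T\to\infty$.
\end{proof}

Taking $p=z=e$, and using \eqref{eq:radial} and Corollary \ref{cor:track}(1), we get:

\begin{corollary}\label{cor:class}
Let $\alpha$ be an $N$-Morse ray from $e$. A ray $\sigma$ from $e$ is asymptotic to $\alpha$ if and only if $d(\sigma(t),\alpha(t))\le2N(9,0)$ for all $t$, and then $\sigma$ is Morse with a gauge depending only on $N$. In particular, $\Ray(\{[\alpha]\})$ is closed, so points of $\partial_MX_e$ are closed.
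\end{corollary}

\subsection{The hull and the cone}

\begin{definition}[Weak hull, cone]
Let $S\subset\partial_MX_e$. The \emph{weak hull} $\Hull(S)$ is the union of all lines whose two halves have their classes in $S$. The \emph{cone} $\Cone(S)$ is the union of the rays in $\Ray(S)$. We write $\Hull_e(G)$ and $\Cone_e(G)$ when $S=\Lambda_e(G)$.
\end{definition}

The two halves of a line are never asymptotic, so $S$ has at least two points if $\Hull(S)\ne\emptyset$. By Lemma \ref{lem:invariant}, $\Hull_e(G)$ is $G$-invariant.

\section{The equivalence with stability}

We now compare the cone with the hull, and deduce the two directions of Theorem \ref{thm:general}.

\subsection{For compact sets, the cone is close to the hull}

Compactness enters only through the following form of \cite[Lemma 4.1]{CD19}. The argument goes back to Murray \cite{Mur19}. Since gauges are only partially ordered, we run it for one pair $(K,C)$ at a time.

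\begin{lemma}[Common gauge]\label{lem:gauge}
If $S\subset\partial_MX_e$ is compact, then the rays in $\Ray(S)$ have a common Morse gauge.
\end{lemma}

\begin{proof}
Fix $(K,C)$. For $\lambda\in\partial_MX_e$, let $m(\lambda)$ be the supremum of $d(x,\alpha)$ over all $\alpha\in\Ray(\{\lambda\})$ and all points $x$ of $(K,C)$-quasigeodesics with endpoints on $\alpha$. By Corollary \ref{cor:class}, $m$ is bounded on each stratum. Suppose that $m(\lambda_n)\to\infty$ with $\lambda_n\in S$. Each set $\{\lambda_n:n\ge k\}$ meets every stratum in a finite set, and so is closed. These sets are nested and nonempty and have empty intersection, which contradicts compactness. So $m$ is bounded on $S$, and we let $N(K,C)$ be a bound.
\end{proof}

Both directions of the theorem rest on the next statement:

\begin{proposition}[Cone and hull]\label{prop:cone}
If $S\subset\partial_MX_e$ is compact and has at least two points, then $\Hull(S)$ is nonempty and $\dH(\Cone(S),\Hull(S))<\infty$.
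\end{proposition}

\begin{proof}
Let $N$ be the gauge from Lemma \ref{lem:gauge}, and put $\delta=N(9,0)$. Cut a line with ends in $S$ at a point nearest to $e$. By Lemma \ref{lem:tail} with $p=e$, each half lies in the $\delta$-neighborhood of a ray in $\Ray(S)$. Thus $\Hull(S)\subset\Nb_\delta(\Cone(S))$.

\smallskip
\noindent\emph{Claim. If $\alpha,\beta\in\Ray(S)$ and $d(\alpha(t),\beta(t))>4\delta$, then some line with ends $[\alpha]$ and $[\beta]$ passes within $2\delta$ of $\alpha(t)$.}
\smallskip

Let $z_n$ be a point of $[\alpha(n),\beta(n)]$ nearest to $e$. By Lemma \ref{lem:turn}, and since $3$-paths are $9$-paths,
\[
[e,z_n]\cup[z_n,\alpha(n)]\subset\Nb_\delta(\alpha)
\qquad\text{and}\qquad
[e,z_n]\cup[z_n,\beta(n)]\subset\Nb_\delta(\beta).
\]
By \eqref{eq:radial}, a point of $[e,z_n]$ at distance $t$ from $e$ would be within $2\delta$ of both $\alpha(t)$ and $\beta(t)$. Hence $|z_n|<t$ for all $n$. The segments $[\alpha(n),\beta(n)]$, with $z_n$ at time $0$, therefore subconverge to a line whose halves lie in $\Nb_\delta(\alpha)$ and $\Nb_\delta(\beta)$. The first half starts within $t$ of $e$, so it contains a point $x$ with $|x|=t$. By \eqref{eq:radial}, $d(x,\alpha(t))\le2\delta$. This proves the claim.

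Fix $\beta\in\Ray(S)$. Applying the claim to some $\alpha$ with $[\alpha]\ne[\beta]$ gives a line in $\Hull(S)$ with a half asymptotic to $\beta$. So $\Hull(S)\neq\emptyset$ and $\beta\subset\Nb_E(\Hull(S))$ for some $E$. By the claim again, every point $\alpha(t)$ of the cone is within $4\delta$ of $\beta$ or within $2\delta$ of $\Hull(S)$. Thus $\Cone(S)\subset\Nb_{E+4\delta}(\Hull(S))$.
\end{proof}

\subsection{From boundary convex cocompactness to stability}

\begin{theorem}\label{thm:forward}
If the action of $G$ is boundary convex cocompact at $e$, then $g\mapsto ge$ is a stable embedding.
\end{theorem}

\begin{proof}
Condition (3) of Definition \ref{def:bcc} shows that $\Lambda_e(G)$ has at least two points and that $\dH(Ge,\Hull_e(G))<\infty$. By Proposition \ref{prop:cone}, $\dH(Ge,\Cone_e(G))<D$ for some $D$. Let $N$ be a common gauge for $\Ray(\Lambda_e(G))$.

Given $g\in G$, choose $\alpha\in\Ray(\Lambda_e(G))$ passing within $D$ of $ge$. Since $\alpha$ starts at $e$, Corollary \ref{cor:track}(2) gives a constant $E$, independent of $g$, such that $[e,ge]$ is $N^{+E}$-Morse and
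\[
[e,ge]\subset\Nb_E(\alpha)\subset\Nb_{E+D}(Ge).
\]
After translating, any two points of $Ge$ are joined by an $N^{+E}$-Morse geodesic.

We finish with the \v{S}varc--Milnor argument. Put $L=2(E+D)+1$. The set $\Sigma=\{s\in G:|se|\le L\}$ is finite by properness. Divide $[e,ge]$ into at most $|ge|+1$ pieces of length at most $1$, and choose an orbit point within $E+D$ of each interior division point. This writes $g$ as a product of at most $|ge|+1$ elements of $\Sigma$. So $\Sigma$ generates $G$, and word length satisfies $\|g\|_\Sigma-1\le|ge|\le L\|g\|_\Sigma$.
\end{proof}

\subsection{From stability to boundary convex cocompactness}

\begin{theorem}\label{thm:backward}
Suppose that $G$ is infinite and $g\mapsto ge$ is a stable embedding. Then:
\begin{enumerate}
\item $G$ is hyperbolic;
\item there is a $G$-equivariant bijection $\phi\colon\partial G\to\Lambda_e(G)$ such that $g_ne\to\phi(\xi)$ whenever $g_n\to\xi\in\partial G$;
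\item $\phi$ is a homeomorphism and $\Lambda_e(G)$ is compact;
\item the action is boundary convex cocompact at $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be the gauge in the definition of stability, and let $\Gamma$ be a Cayley graph of $G$. Sending edges to geodesics extends the orbit map to a continuous quasiisometric embedding $f\colon\Gamma\to X$. Any two points of $f(\Gamma)$ are uniformly close to a common $N$-Morse geodesic. So Lemma \ref{lem:track} gives:
\begin{itemize}
\item[$(*)$] $(K,C)$-quasigeodesics in $X$ joining the same two points of $f(\Gamma)$ are at Hausdorff distance bounded in terms of $K$ and $C$.
\end{itemize}

(1) This is known \cite{DT15}, but the proof is brief. Given a geodesic triangle in $\Gamma$ with corners $a,b,c$, let $z$ be a point of $[b,c]$ nearest to $a$. By Lemma \ref{lem:turn}, $[a,z]\cup[z,b]$ is a $3$-path with the same endpoints as $[a,b]$. The $f$-images of these two paths are uniformly Hausdorff close by $(*)$, and hence so are the paths. Thus $[z,b]$ lies uniformly near $[a,b]$, and likewise $[z,c]$ near $[a,c]$.

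(2) By $(*)$ there is $R$ such that $\dH(f([1,g]),[e,ge])\le R$ for all $g\in G$ and all choices of geodesics. So whenever $g_n\to\infty$ in $G$, any geodesics $[1,g_n]$ and $[e,g_ne]$ converge along a common subsequence to rays $r$ and $\rho$ with
\begin{equation}\label{eq:pair}
\dH(f(r),\rho)\le R.
\end{equation}
Given a ray $r$ from $1$, apply this to the segments $r([0,n])$ and to $N$-Morse geodesics $[e,r(n)e]$. The resulting ray $\rho_r$ is $N^{+1}$-Morse, and $[\rho_r]\in\Lambda_e(G)$. Set $\phi([r])=[\rho_r]$.

Two rays of $\Gamma$ are asymptotic exactly when their $f$-images are at finite Hausdorff distance. So $\phi$ is well defined and injective, and $\phi([r])=[\rho]$ if and only if $\dH(f(r),\rho)<\infty$. This description shows that $\phi$ is equivariant. It is surjective by \eqref{eq:pair}, applied to a sequence defining a given limit point. Finally, if $g_n\to\xi$, then every subsequential limit of $[1,g_n]$ represents $\xi$. By \eqref{eq:pair}, every subsequential limit of $[e,g_ne]$ then represents $\phi(\xi)$.

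(3) Let $P$ be the space of pairs $(r,\rho)$ of rays from $1$ and from $e$ with $\phi([r])=[\rho]$. By Corollary \ref{cor:class} applied to $\rho_r$, the rays $\rho$ which occur have a common gauge $M$, and
\begin{equation}\label{eq:P}
P=\{(r,\rho):\dH(f(r),\rho)\le R'\},\qquad R'=R+2N^{+1}(9,0).
\end{equation}
This condition passes to limits, so $P$ is compact. The maps $(r,\rho)\mapsto[r]$ and $(r,\rho)\mapsto[\rho]$ are continuous, and in particular $\Lambda_e(G)$ is compact.

For $F\subset\partial G$, let $P_F$ be the set of pairs in $P$ with $[r]\in F$, or equivalently with $[\rho]\in\phi(F)$. If $F$ is closed in $\partial G$, or $\phi(F)$ is closed in $\Lambda_e(G)$, then $P_F$ is compact. Its two projections are then closed. They are the set of all rays from $1$ with class in $F$, and the set $\Ray(\phi(F))$. So both $F$ and $\phi(F)$ are closed. Hence $\phi$ is a homeomorphism.

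(4) The action is proper because $f$ is a quasiisometric embedding. Since $G$ is infinite, $\Gamma$ contains a line through $1$: translate the midpoints of geodesics of length $2n$ between vertices to $1$, and take a limit. So $\Lambda_e(G)$ has at least two points. By \eqref{eq:P}, $\Cone_e(G)\subset\Nb_{R'}(f(\Gamma))$. Proposition \ref{prop:cone} now shows that $\Hull_e(G)$ is nonempty and lies in a bounded neighborhood of $Ge$. It is therefore the union of the translates of its intersection with a closed ball.

It remains to see that $\Hull_e(G)$ is closed. Let $x_n\to x$, where $x_n$ lies on a line $\ell_n$ with ends in $\Lambda_e(G)$, parametrized so that $\ell_n(0)$ is nearest to $e$. By Lemma \ref{lem:tail}, the halves of $\ell_n$ lie within $M(9,0)$ of rays $\alpha_n^\pm\in\Ray(\Lambda_e(G))$. This set of rays is compact, being a projection of $P$, and $|\ell_n(0)|\le|x_n|$ is bounded. So along a subsequence $\alpha_n^\pm\to\alpha^\pm\in\Ray(\Lambda_e(G))$, and $\ell_n$ converges to a line through $x$ whose halves lie within $M(9,0)$ of $\alpha^\pm$. Thus $x\in\Hull_e(G)$.
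\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
The orbit maps at $e$ and $e'$ differ by $d(e,e')$ at every point. By Corollary \ref{cor:track}(2), if one is a stable embedding, then so is the other. Theorems \ref{thm:forward} and \ref{thm:backward} now give Theorem \ref{thm:general}. Taking $X$ to be a Cayley graph gives Theorem \ref{thm:main}.
\end{proof}

\subsection{A supplement on one-point limit sets}\label{subsec:onepoint}

The proof is complete, and we return to Remark \ref{rem:degenerate}. By Proposition \ref{prop:cone}, a nonempty compact limit set has empty hull only if it is a single point. Whether one-point limit sets occur is left open in \cite[Question 3.17]{CD19}, where \cite{Mur19} is cited for a CAT(0) result. For subgroups we exclude them by adapting the familiar counting argument against parabolic subgroups of hyperbolic groups. Hence Theorem \ref{thm:main} remains true if the action on an empty hull is declared cocompact.

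\begin{proposition}
Let $X$ be a Cayley graph of a finitely generated group, and let $H$ be a subgroup. Then $\Lambda_e(H)$ is not a single point.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:invariant} we may take $e$ to be a vertex. Suppose that $\Lambda_e(H)=\{[\rho]\}$, where $\rho$ is an $N$-Morse ray from $e$, and put $\delta=N(9,0)+1$. Then $H$ is infinite, and for $g\in H$ the ray $g\rho$ is $N$-Morse and asymptotic to $\rho$. If $p\in g\rho$ is within $D$ of $\rho(s)$, then a point of $\rho$ nearest to $p$ is within $2D$ of $\rho(s)$. So Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:tail}
d(\rho(s),g\rho)\le D\quad\Longrightarrow\quad\rho([s+2D,\infty))\subset\Nb_\delta(g\rho).
\end{equation}

Choose a finite set $F\subset H$ with more elements than there are vertices within $9\delta$ of $e$. By \eqref{eq:tail}, for a large integer $t$ the distinct vertices $h\rho(t)$, $h\in F$, all lie within $\delta$ of $\rho$. One of them is farther than $9\delta$ from $\rho(t)$, so $d(h\rho(t),\rho(s))\le\delta$ for some $h$ and some $s$ with $|t-s|>8\delta$. Inverting $h$ and exchanging $s$ with $t$ if necessary, assume $t>s+8\delta$.

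If $d(\rho(t),h^{n-1}\rho)\le\delta$, then $d(\rho(s),h^n\rho)\le2\delta$, and so $\rho([t,\infty))\subset\Nb_\delta(h^n\rho)$ by \eqref{eq:tail}. By induction, these statements hold for all $n\ge1$. Put $u_n=d(h^ne,\cdot)$. Applying \eqref{eq:radial} to the ray $h^n\rho$ gives
\begin{equation}\label{eq:away}
u_n(\rho(T))\ge u_n(\rho(s))+T-s-6\delta
\end{equation}
for all large $T$. Since $u_n(\rho(T))-T$ is nonincreasing in $T$, this holds for all $T\ge 0$. Taking $T=t$ yields $u_n(\rho(t))\ge u_n(h\rho(t))+\delta=u_{n-1}(\rho(t))+\delta$, so $|h^ne|\to\infty$.

Both $e$ and $h^ne$ are within $t+\delta$ of $h^n\rho$. By Corollary \ref{cor:track}(2), the geodesics $[e,h^ne]$ have a common gauge, so they subconverge to a ray $\sigma$ with $[\sigma]\in\Lambda_e(H)$. Since $u_n$ decreases at unit speed along $[e,h^ne]$, inequality \eqref{eq:away} gives $d(\sigma(T),\rho(T))\ge2T-2s-6\delta$. By Corollary \ref{cor:class}, $[\sigma]\ne[\rho]$, a contradiction.
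\end{proof}

\end{document}
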